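# Controlling a random population: an elementary proof of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colcombet, Fijalkow and Ohlmann proved that one can decide whether, for every $n$, a controller can almost surely bring $n$ copies of a Markov decision process to a target state, using the same action in all copies. We give a short, self-contained proof. The algorithm only solves the problem for fixed population sizes, and stops when a finite test succeeds. Its correctness rests on one pumping lemma, proved directly on runs of tokens.

## 1. Introduction

Fix a Markov decision process (MDP) with a finite set $Q$ of states, finitely many actions, a source $s$ and a target $t$. Put $d=|Q|$. The case $d=1$ is trivial, so assume $d\ge2$.

A *configuration* is a map $x:T\to Q$, where $T$ is a finite set of *tokens*. A *part* of $x$ is a restriction $x|_X$ with $X\subseteq T$. In each round the controller sees the configuration and chooses one action. Every token then moves independently, according to the MDP, under that action.

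A configuration is *final* if all its tokens are at $t$. It is *winning* if the controller can reach a final configuration from it with probability 1, and *losing* otherwise. Write $\mathrm{Win}$ for the set of winning configurations, and $n\cdot s$ for $n$ tokens at $s$.

**Theorem 1** (Colcombet, Fijalkow and Ohlmann [4]). *Given an MDP and states $s,t$, it is decidable whether $n\cdot s$ is winning for every $n$.*

### Previous results

Bertrand et al. [1] introduced the model, solved its adversarial version, and left this question open.

The proof in [4] uses Büchi games and ideal decompositions to reduce the question to many instances of the *sequential flow problem*. That problem is then solved using the max-flow min-cut theorem, the duality theorem for regular cost functions [3], and the decidability of boundedness for automata with costs [7].

Mascle, Shirmohammadi and Totzke [9] proved EXPTIME-hardness. The best known result is EXPTIME-completeness, due to Gimbert, Mascle and Totzke [5]. They combine a theorem on small winning arenas with their polynomial-space algorithm for sequential flows [6]. That algorithm rests on a semigroup with an iteration operator and on a factorisation theorem for finite semigroups. They also observe that the flow problem is inter-reducible with a tiling problem shown decidable in [2].

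For decidability alone, the most direct earlier route I know is the reduction of [4] followed by the flow algorithm of [6].

### What is new

We prove Theorem 1 without games, flow networks, automata with costs, or a factorisation theorem. No result of the cited papers is used.

For $K\ge1$, define
$$W_K=\{x:\text{ every part of }x\text{ with at most }K\text{ tokens is winning}\}.$$
The symbolic fixed-point computations of [4, 5] are replaced by the following test.

**Theorem 2.** *There is an explicit computable function $N(d,K)$ with the following property. If every configuration in $W_K$ with at most $N(d,K)$ tokens is winning, then $W_K=\mathrm{Win}$.*

The theory of sequential flows is replaced by Lemma 3 below. Its proof uses only counting and the fact that a permutation of a finite set has finite order.

The algorithm computes the whole winning region, and it does not need $t$ to be a sink. It does not give the EXPTIME bound of [5].

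**Borrowed ideas.** The use of downward closure and Dickson's lemma comes from [4]. Lemma 4 is folklore, and appears in a similar form in [5], which also separates a few tracked tokens from a large cohort. Repeating a loop to pass tokens through a bottleneck one by one is the idea behind the iteration operator of [6]. That operator is related to the work of Leung [8] and Simon [11] on distance automata. Our induction on rank is a concrete version of the inductions on semigroup ideals used in that literature and in [10].

## 2. The cloning lemma

Consider a set of pairs $x\to y$, called *steps*, where $x$ and $y$ are configurations on the same tokens. Assume the following for some $K\ge1$.

- **(S1)** A step remains a step when tokens are renamed or deleted.
- **(S2)** If at least $K$ tokens move from $p$ to $q$ in a step, it remains a step when one more token moving from $p$ to $q$ is added.

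A *run* is a sequence $x_0\to\dots\to x_\ell$ with $\ell\ge0$.

Write $(x,p_1,\dots,p_n)$ for $x$ with $n$ new tokens placed at $p_1,\dots,p_n$. For a relation $R\subseteq Q\times Q$, write
$$x\Rightarrow_R y$$
if, for every $n\ge0$ and every list $(p_1,q_1),\dots,(p_n,q_n)$ of pairs in $R$ (repetitions allowed), there is a run from $(x,p_1,\dots,p_n)$ to $(y,q_1,\dots,q_n)$.

We call the tokens of $x$ the *crew* and the new tokens *passengers*. Thus the crew can go from $x$ to $y$ while any number of passengers travel along $R$. The run may depend on the passengers.

We compose relations from left to right. Concatenating runs gives
$$x\Rightarrow_R x'\ \text{ and }\ x'\Rightarrow_S x''\quad\text{imply}\quad x\Rightarrow_{RS}x''. \tag{1}$$

Now fix a run $x_0\to\dots\to x_\ell$. The *move* of a token $z$ on a time interval $[i,j]$ is the pair $(x_i(z),x_j(z))$. A relation *misses* $z$ on that interval if it does not contain this pair.

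**Definition.** A relation $R$ is an *$(r,h)$-cover* of $[i,j]$ if

- $x_i|_X\Rightarrow_R x_j|_X$ for every set $X$ of at most $r$ tokens of the run, and
- $R$ misses at most $h$ tokens on $[i,j]$.

A cover of the run is a cover of $[0,\ell]$.

**Lemma 3 (cloning).** *There is an explicit computable number $B=B(d,K,r)\ge K$ such that every run has an $(r,B)$-cover.*

The bound depends neither on the length of the run nor on its number of tokens. Informally, all but $B$ of the tokens can be copied at will, while any $r$ chosen tokens keep their endpoints. We first deduce the theorems, and prove the lemma in Section 4.

## 3. Proof of the theorems

An *$a$-successor* of $x$ is a configuration reached from $x$ with positive probability under action $a$. The tokens move independently, so the $a$-successors of $x|_X$ are exactly the restrictions to $X$ of the $a$-successors of $x$.

Let $W$ be a set of configurations. An action $a$ is *$W$-safe* at $x$ if all $a$-successors of $x$ lie in $W$. A *$W$-step* goes from $x$ to an $a$-successor of $x$, for some $a$ that is $W$-safe at $x$. A *$W$-run* is a run of $W$-steps. Call $W$ *good* if every $x\in W$ has a $W$-run to a final configuration.

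**Lemma 4.** *$\mathrm{Win}$ is the largest good set. It is closed under taking parts, and membership in it is decidable.*

*Proof.* Take a strategy that wins from $x$, and a history of positive probability that ends at its first final configuration. If an action played along this history had a losing successor, the strategy would fail with positive probability. So the history is a $\mathrm{Win}$-run, and $\mathrm{Win}$ is good.

Conversely, let $W$ be good and fix a token set $T$. At each non-final configuration of $W\cap Q^T$, play the first action of a shortest $W$-run to the final configuration. The play stays in $W$ until it is final. In each round, the length of a shortest such run decreases with probability at least some fixed $\varepsilon>0$. These lengths are less than $M=|Q^T|$, so from any point the play becomes final within $M$ rounds with probability at least $\varepsilon^M$. Hence $W\subseteq\mathrm{Win}$.

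Restricting $\mathrm{Win}$-runs to subsets of the tokens shows that the set of all parts of winning configurations is good. It is therefore contained in $\mathrm{Win}$.

Finally, $x\in Q^T$ is winning if and only if it lies in a good subset of the finite set $Q^T$. This is decidable. ∎

The strategy just built is pure and positional. Allowing only such strategies, as in [4], therefore gives the same set $\mathrm{Win}$.

**Proof of Theorem 2.** Put
$$W=W_K,\qquad B=B(d,K,dK),\qquad N(d,K)=d(B+1).$$
By Lemma 4 we have $\mathrm{Win}\subseteq W$, and it suffices to show that $W$ is good.

An action is $W$-safe at $x$ exactly when it is $\mathrm{Win}$-safe at every part of $x$ with at most $K$ tokens. Up to renaming, no new such part appears when we delete a token, or add one to a state that already holds at least $K$. So $W$-steps satisfy (S1) and (S2).

Let $x\in W$. Call a state *crowded* if it holds at least $K$ tokens in $x$. Let $X$ be the set of tokens on the other states, so that $|X|\le dK$. Form $x'$ from $x|_X$ by putting exactly $B+1$ tokens on each crowded state.

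Up to renaming, $x$ and $x'$ have the same parts with at most $K$ tokens, so $x'\in W$. Also $x'$ has at most $N(d,K)$ tokens, so it is winning by hypothesis. It therefore has a $\mathrm{Win}$-run to a final configuration, and this is also a $W$-run.

Apply Lemma 3 for $W$-steps to get a $(dK,B)$-cover $R$ of this run. Each crowded state $p$ starts with $B+1$ tokens, and $R$ does not miss them all. Hence $(p,t)\in R$.

Take $X$ as the crew, and let all other tokens of $x$ be passengers travelling to $t$. This gives a $W$-run from $x$ to a final configuration. So $W$ is good. ∎

**Proof of Theorem 1.** The algorithm is as follows.

> For $K=1,2,\dots$, test whether every configuration in $W_K$ with at most $N(d,K)$ tokens is winning. At the first $K$ that passes, answer yes if $K\cdot s$ is winning, and no otherwise.

Each test concerns finitely many configurations up to renaming, so it is effective by Lemma 4.

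*Termination.* Consider the losing configurations all of whose proper parts are winning. Their vectors of token counts form an antichain in $\mathbb N^Q$. Every such antichain is finite. (This is Dickson's lemma: from any infinite sequence in $\mathbb N^Q$ one extracts an infinite non-decreasing subsequence, one coordinate at a time.) So for large $K$, every losing configuration has a losing part with at most $K$ tokens. Then $W_K\subseteq\mathrm{Win}$ and the test passes.

*Correctness.* A negative answer is clearly correct. Suppose that $K$ passes and $K\cdot s$ is winning. All parts of $K\cdot s$ are then winning, so $n\cdot s\in W_K$ for every $n$. By Theorem 2, $W_K=\mathrm{Win}$. ∎

## 4. Proof of the cloning lemma

For $A\subseteq Q$ and a relation $R$, let $AR=\{q:(p,q)\in R\text{ for some }p\in A\}$. Define
$$\operatorname{Im}R=\{AR:A\subseteq Q\},\qquad \operatorname{rk}R=|\operatorname{Im}R|.$$
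The *rank* $\operatorname{rk}R$ lies between $1$ and $2^d$. We have
$$\operatorname{Im}(RS)=\{AS:A\in\operatorname{Im}R\}\subseteq\operatorname{Im}S. \tag{2}$$
In particular, the rank of a product is at most the rank of each factor.

By (1), the product of an $(r,h)$-cover of $[i,j]$ and an $(r,h')$-cover of $[j,j']$ is an $(r,h+h')$-cover of $[i,j']$. The identity relation is an $(r,0)$-cover of $[i,i]$.

We will cover single steps and then merge adjacent intervals in $2^d$ rounds. Each round lowers the rank bound by one and gives up one place in the crew. Passengers take turns using that spare place, as follows.

**Lemma 5 (taking turns).** *Let $R,U,S$ be relations with $\operatorname{rk}(RUR)=\operatorname{rk}R$. Suppose that*
$$x\Rightarrow_R y,\qquad y\Rightarrow_U x,\qquad (y,p)\Rightarrow_U(x,q)\ \text{ for every }(p,q)\in S.$$
*Then $x\Rightarrow_{RSR}y$.*

*Proof.* By (2) and the equality of ranks, $A\mapsto AUR$ maps the finite set $\operatorname{Im}R$ onto itself. It is thus a permutation, and its $e$-th power is the identity for some $e\ge1$. This means that $AR(UR)^e=AR$ for all $A\subseteq Q$, so
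$$R(UR)^e=R.$$

Take $n$ passengers, each with a prescribed move in $RSR$. Let the crew shuttle $x,y,x,y,\dots,x,y$, with one leg for each letter of the word $R(UR)^{ne+1}$. For passenger $j\in\{1,\dots,n\}$, split this word as
$$R(UR)^{je}\ \cdot\ U\ \cdot\ R(UR)^{(n-j)e}.$$
Both outer products equal $R$. So passenger $j$ has an itinerary that follows $S$ on the displayed middle leg, and follows the leg's own relation, $R$ or $U$, on every other leg.

Different passengers have different middle legs. Hence on each $R$-leg all passengers follow $R$. On each $U$-leg all follow $U$, except at most one, who follows $S$. The hypotheses provide a run for each leg, and we concatenate these runs. ∎

The next lemma merges any number of intervals at bounded cost, as long as the rank stays constant.

**Lemma 6 (constant rank).** *Let $m\ge0$, $h\ge1$ and $L\ge2^{d^2}d^{2m}$. Let consecutive intervals $I_1,\dots,I_n$ of a run have $(m+1,h)$-covers $R_1,\dots,R_n$. Suppose all products $R_i\cdots R_j$ with $1\le i\le j\le n$ have the same rank. Then $I=I_1\cup\dots\cup I_n$ has an $(m,\,3d^2Lh)$-cover.*

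*Proof.* Write $I=[u,v]$. Let $H$ be the set of pairs that are the move on $I$ of more than $3Lh$ tokens. Then $H$ misses at most $3d^2Lh$ tokens. Fix a set $X$ of at most $m$ tokens. We must show that $x_u|_X\Rightarrow_H x_v|_X$.

Label $I_i$ by the triple
$$(\text{configuration of }X\text{ at its start},\quad R_i,\quad \text{configuration of }X\text{ at its end}).$$
There are at most $L$ labels. Form a *segment* running from $I_1$ through the last interval with the same label as $I_1$, and repeat with the remaining intervals. Different segments start with different labels, so there are at most $L$ segments.

We assign a relation to each segment. A segment consisting of one interval keeps that interval's cover.

Otherwise the segment is $I_i,\dots,I_j$ with $i<j$, and $I_i$ and $I_j$ have the same label $(x,R,y)$. Let $J$ be the interval from the end of $I_i$ to the start of $I_j$. On $J$, the crew $X$ goes from $y$ to $x$. Put $U=R_{i+1}\cdots R_{j-1}$, which is the identity if $j=i+1$. Let $S$ be the set of moves on $J$ of the tokens outside $X$.

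The relation $U$ is a cover of $J$ for crews of up to $m+1$ tokens. Using the crew $X$ gives $y\Rightarrow_Ux$. Using the crews $X\cup\{z\}$ with $z\notin X$ gives $(y,p)\Rightarrow_U(x,q)$ for every $(p,q)\in S$. Also $x\Rightarrow_Ry$, and $RUR=R_i\cdots R_j$ has the same rank as $R$. So Lemma 5 gives
$$x\Rightarrow_{RSR}y.$$
Assign $RSR$ to this segment. It misses a token outside $X$ only if $R$ misses that token on $I_i$ or on $I_j$. There are at most $2h$ such tokens.

Let $P$ be the product of the relations assigned to the segments. By (1), $x_u|_X\Rightarrow_P x_v|_X$. Moreover $P$ misses at most $m+2Lh\le3Lh$ tokens on $I$. Each pair in $H$ is the move of more tokens than that, so $H\subseteq P$. Hence $x_u|_X\Rightarrow_H x_v|_X$. ∎

**Proof of Lemma 3.** Put
$$L=2^{d^2}d^{\,2(r+2^d)},\qquad h_k=d^2K\,(4d^2L)^{2^d-k},\qquad B=h_0.$$
A run of length zero is covered by the identity. For any other run, we prove the following for $k=2^d,2^d-1,\dots,0$.

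> $(*_k)$ The run can be cut into consecutive intervals, each with an $(r+k,h_k)$-cover, so that every cover except possibly the last has rank at most $k$.

No relation has rank $0$. So in $(*_0)$ there is only one interval, and the lemma follows.

*Base case $k=2^d$.* Cut the run into single steps. Cover each step by the set of moves made by at least $K$ tokens. This relation misses at most $d^2K$ tokens. Any list of passengers can be added to the step by (S2), and the original tokens outside the crew can then be deleted by (S1). The rank bound holds for every relation.

*From $k\ge1$ to $k-1$.* Group the intervals of $(*_k)$ from left to right. Close a group as soon as the product of its covers has rank less than $k$, or when the intervals run out. Every group but the last then has a product of rank at most $k-1$.

It therefore suffices to give each group, with covers $R_1,\dots,R_n$, an $(r+k-1,h_{k-1})$-cover of rank at most $\operatorname{rk}(R_1\cdots R_n)$. If $n\le2$, the product itself will do.

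Let $n\ge3$. Each of $R_1,\dots,R_{n-1}$ has rank at most $k$, by $(*_k)$. Their product has rank at least $k$, because the group was not closed earlier. So all products $R_i\cdots R_j$ with $i\le j\le n-1$ have rank exactly $k$.

Apply Lemma 6, with $m=r+k-1$, to the first $n-2$ intervals of the group, and call the resulting cover $H$. Then $HR_{n-1}R_n$ is an $(r+k-1,h_{k-1})$-cover of the group, since
$$(3d^2L+2)\,h_k\le4d^2L\,h_k=h_{k-1}.$$

It remains to bound its rank. By (2) and the equality of ranks,
$$\operatorname{Im}(HR_{n-1})\subseteq\operatorname{Im}R_{n-1}=\operatorname{Im}(R_1\cdots R_{n-1}).$$
Applying $R_n$ to the sets on both sides gives $\operatorname{rk}(HR_{n-1}R_n)\le\operatorname{rk}(R_1\cdots R_n)$, as required. ∎

This completes the proof of Theorems 1 and 2.

## 5. A by-product: sequential flows

Lemma 3 also decides the general sequential flow problem of [4], which was not needed above.

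The input is a finite set of capacities in $(\mathbb N\cup\{\omega\})^{Q\times Q}$ and two vectors $a,b\in(\mathbb N\cup\{\omega\})^Q$. A step is allowed if some capacity bounds, for all $p$ and $q$, the number of tokens moving from $p$ to $q$. The question is whether every configuration with token counts at most $a$ has a run to one with counts at most $b$.

Choose $K\ge1$ larger than every finite entry of the input. Then (S1) and (S2) hold. Put $B=B(d,K,dK)$, and let $x'$ have the counts $a$, with each $\omega$ replaced by $B+dK+1$. The answer is yes if and only if $x'$ has a run to a configuration with counts at most $b$. This is a reachability question in a finite graph.

Necessity is clear. For sufficiency, take a $(dK,B)$-cover $R$ of such a run. At most $B$ tokens are missed, and at most $dK$ end in states where $b$ is finite. So for each $p$ with $a(p)=\omega$ there is a pair $(p,q)\in R$ with $b(q)=\omega$. Take as crew the tokens that start where $a$ is finite, and send passengers along these pairs. After deleting unwanted tokens, this gives the required run from any configuration with counts at most $a$.
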